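\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
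\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic Manifolds of Dimension $n$\medskip\\
with Automorphism Group\medskip\\
of Dimension at Least $n^2-2n+3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We classify the Kobayashi-hyperbolic manifolds of dimension $n\ge3$ whose holomorphic automorphism group has dimension at least $n^2-2n+3$. Homogeneity is not assumed. The range is optimal: in group dimension $n^2-2n+2$ the equivalence classes depend on an arbitrary function.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

The group $\Aut(M)$ of holomorphic automorphisms of a connected Kobayashi-hyperbolic manifold $M$ is a Lie group acting properly on $M$. Put $n:=\dim_\CC M$ and $d(M):=\dim\Aut(M)$. The largest value of $d(M)$ is $n^2+2n$, attained only by the unit ball $B^n$ (see \cite{Ko}). Write $\Delta:=B^1$ and let $T_k\subset\CC^k$ be the tube over the Lorentz cone. Isaev and Krantz \cite{IKra} proved that $B^n$, $B^{n-1}\times\Delta$ and $T_3$ are the only manifolds with $d(M)>n^2$, $n\ge2$. Isaev then settled the cases $d(M)=n^2$ \cite{I1} and $d(M)=n^2-1$ \cite{I2}, \cite{I3}. For $n\ge3$ the main theorem of \cite{I2} says that $d(M)=n^2-1$ only for $T_4$ and for the products $B^{n-1}\times S$ with $d(S)=0$.

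Below $n^2-1$, the results known to us require additional hypotheses. Reinhardt domains were studied in \cite{GIK}. Homogeneous manifolds were classified by Isaev down to $n^2-6$ \cite{I4}, \cite{I5}, \cite{I6} and by Herrington down to $n^2-8$ \cite{H}. The general case $d(M)=n^2-2$, $n\ge3$, was raised in \cite{I2} and regarded as out of reach in \cite{I4}.

Any classification has to stop before $n^2-2n+2$, which is the value of $d$ for the product of $B^{n-2}$ with a generic bounded Reinhardt domain in $\CC^2$. In this paper we cover the entire range above that value. For $n=2$ the range is $d(M)\ge3$ and is covered by the papers just cited, so we take $n\ge3$.

We first describe the manifolds that occur. For $\varepsilon=-1,0,1$ let $X^k_\varepsilon$ be the space form $B^k$, $\CC^k$, $\CP^k$, and let $\omega_\varepsilon$ be $\ddb$ of $-\ln(1-|z|^2)$, $|z|^2$, $\ln(1+|z|^2)$, respectively. A {\it base} is one of the following pairs $(X,\omega)$, where $\dim X=n-1$ and $\alpha,\beta\in\RR$:
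\begin{enumerate}
\item[(1)] $X=X^{n-1}_\varepsilon$ and $\omega=\alpha\omega_\varepsilon$;
\item[(2)] $X=X^{n-2}_\varepsilon\times X^1_\delta$ with $(\varepsilon,\delta)\ne(0,0)$, and $\omega=\alpha\omega_\varepsilon+\beta\omega_\delta$;
\item[(3)] $X$ is $T_3$ or the smooth quadric in $\CP^4$, and $\omega$ is $\alpha$ times the K\"ahler form of this symmetric space (here $n=4$);
\item[(4)] $X=\{(\tau,z)\in\CC^2:\Im\tau>0\}$ and $\omega=\ddb\bigl(\alpha(\Im z)^2/\Im\tau-\beta\ln\Im\tau\bigr)$ (here $n=3$).
\end{enumerate}
The manifolds of {\it types} 1--4 are the following ones, built from a base with the same number:
\begin{itemize}
\item the {\it shells} $E_r:=\{w\in E:r<\|w\|<1\}$, $0\le r<1$, where $E\to X$ is a Hermitian holomorphic line bundle such that locally $\|w\|^2=|w|^2e^\varphi$ with $\ddb\varphi=\omega$;
\item the universal covers of the shells, if $X$ has no compact factor;
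\item the {\it ball bundles} $\{(z,u)\in D\times\CC^l:|u|^2<e^{-\varphi(z)}\}$, if $X=D\times\CP^{l-1}$, where $l\ge1$, $D$ is a bounded symmetric domain or a point, and $\ddb\varphi=\omega|_D$.
\end{itemize}

Next, let $e_1:=(1,0)$, let $A\in GL_2(\RR)$ satisfy $Ae_1=e_1$, and let $\Omega\subset\RR^2$ be a domain invariant under the flow $e^{tA}$. The manifolds of {\it type} 5 are the domains
$$
M_\Omega:=\left\{(z,w)\in\CC^{n-2}\times\CC^2:\Re w-|z|^2e_1\in\Omega\right\}.
$$

Finally, view $\CP^3$ as the projectivized space of $2\times2$ matrices. The groups $\Gamma_1:=SU_2\times SU_2$, $\Gamma_2:=SU_2\times SU_{1,1}$, $\Gamma_3:=SU_{1,1}\times SU_{1,1}$ act on it by $g\mapsto PgQ^{-1}$, and $\Gamma_4:=SL_2(\CC)$ acts by $g\mapsto PgP^*$. Let $W_j(r,R)$ be the union of the $\Gamma_j$-orbits of the matrices $\diag(1,t)$, where
$$
\begin{array}{lll}
j=1:& r<|t|<R,& 0<r<R<\infty,\\
j=2:& r<|t|<R,& 0<r<R\le1,\\
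j=3:& r<|t|<R,& -1\le r<R\le1,\ R>0,\\
j=4:& r<\arg t<R,& -\pi\le r<R\le\pi.
\end{array}
$$
The manifolds of {\it type} 6 have dimension $n=3$. They are the unbranched covers of the domains $W_j(r,R)$, the branched covers
\begin{equation}\label{branched}
\left\{(b,c,w)\in\CC^3:\begin{pmatrix}1&b\\c&bc+w^l\end{pmatrix}\in W_3(-1,R)\right\},\qquad l\ge1,
\end{equation}
and the tubes in $\CC^3$ given in terms of $x=\Re z$ by
\begin{equation}\label{tubes}
\begin{array}{ll}
\{r<|x|^2<1\},& r<1,\\
\{r<x_1^2-x_2^2-x_3^2<R,\ x_1>0\},& 0\le r<R\le\infty.
\end{array}
\end{equation}
The domain $W_3(-1,1)$ is the tetrablock, whose automorphisms were found by Young \cite{Y}.

\begin{theorem}\label{main}
A connected hyperbolic manifold $M$ of dimension $n\ge3$ satisfies $d(M)\ge n^2-2n+3$ if and only if it is holomorphically equivalent to one of the following:
\begin{enumerate}
\item[(i)] $B^n$, $B^{n-1}\times\Delta$, $B^{n-2}\times B^2$, $B^{n-2}\times\Delta^2$, or one of the eleven domains
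\begin{gather*}
\Delta^4,\quad B^2\times B^2\times\Delta,\quad B^3\times B^3,\quad B^4\times B^3,\\
T_3,\quad T_4,\quad T_5,\quad T_6,\quad T_3\times\Delta,\quad T_3\times B^2,\quad T_4\times\Delta;
\end{gather*}
\item[(ii)] a manifold of type $1$;
\item[(iii)] $B^{n-1}\times S$, where $S$ is a hyperbolic curve with $d(S)=0$;
\item[(iv)] a manifold of type $2$;
\item[(v)] $B^{n-2}\times N$, where $N$ is a hyperbolic complex surface with $d(N)=3$, or a manifold of type $3$, $4$, $5$ or $6$.
\end{enumerate}
If $M$ is homogeneous, it occurs in (i). Otherwise $d(M)$ equals $n^2$, $n^2-1$, $n^2-2n+4$, $n^2-2n+3$ in cases (ii), (iii), (iv), (v), respectively.
\end{theorem}

The surfaces $N$ in (v) are listed in \cite{I3}. Cases (ii) and (iii) recover the non-homogeneous manifolds of \cite{I1} and \cite{I2}.

\begin{corollary}\label{values}
For $n\ge3$ the values of $d(M)$ that exceed $n^2-2n+2$ are exactly
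$$
n^2+2n,\quad n^2+2,\quad n^2,\quad n^2-1,\quad n^2-2n+j\quad(j=3,4,6,8),
$$
together with $10$ for $n=3$ and $13$ for $n=4$. No non-homogeneous manifold satisfies $n^2-2n+4<d(M)<n^2-1$. The equality $d(M)=n^2-2$ holds exactly for $B^2\times\Delta^2$, for $B^3\times B^2$, and for the non-homogeneous hyperbolic manifolds of type $2$ with $n=3$.
\end{corollary}

In Section \ref{orbits} we show that the principal orbits of a non-homogeneous $M$ are real or complex hypersurfaces. Real hypersurfaces occupy Sections \ref{center}--\ref{exceptional}. Where \cite{I1}--\cite{I3} identify the orbits as $CR$-manifolds and glue them, we determine the Lie algebra of $\Aut(M)$ together with a complex isotropy subalgebra and recover $M$ from this pair. Complex hypersurfaces are treated in Section \ref{complex} and homogeneous manifolds in Section \ref{homog}. Spaces such as our bases, with groups of dimension at least $(\dim X)^2+1$, also appear in the classification of proper actions (see \cite{IKru}), which we do not use.

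In Section \ref{examples} we finish the proof, show that the range is optimal, and discuss which members of the above families are hyperbolic. This last question is not needed for the theorem, and two points in it remain open. For some shells of type 2 hyperbolicity is governed by a critical value of $r$, which we do not compute and at which we do not decide it. We also do not decide whether $W_2(r,1)$ is hyperbolic.

\section{Dimensions of Orbits and Isotropy Subgroups}\label{orbits}

In Sections \ref{orbits}--\ref{complex} the manifold $M$ is hyperbolic and non-homogeneous, $n\ge3$, and $d(M)\ge n^2-2n+3$. We put $m:=n-1$. Let $G$ be the identity component of $\Aut(M)$. Its Lie algebra $\fg$ consists of all complete holomorphic vector fields on $M$. The orbit and the isotropy subgroup of a point $x$ are denoted by $O(x)$ and $I_x$.

An {\it entire curve} is a non-constant holomorphic map defined on $\CC$; hyperbolic manifolds contain none. A manifold with a local biholomorphism into a hyperbolic manifold is hyperbolic, and $d$ is additive on products of hyperbolic manifolds \cite{Ko}. A homogeneous hyperbolic manifold is equivalent to an affinely homogeneous Siegel domain \cite{N}, hence to a contractible bounded domain.

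We use the following standard facts on proper actions (see \cite{P}, \cite{AB}). There is a complete invariant Hermitian metric. The isotropy subgroup of a point on a principal orbit acts trivially on the normal space and is conjugate to a subgroup of every $I_x$. Suppose that the principal orbits are real hypersurfaces. Then $M/G$ is a 1-manifold, possibly with boundary, whose interior corresponds to the principal orbits. A geodesic normal to a principal orbit meets all orbits, and meets them orthogonally. If $O(x)$ is not principal, $I_x$ is transitive on the unit sphere of the normal space.

Fix a point $p$ whose orbit $O:=O(p)$ is principal. Let $K$ be the identity component of $I_p$, and $\fk$ its Lie algebra.

\begin{proposition}\label{dim}
The orbit $O$ is a real or complex hypersurface. In the real case $K$ acts faithfully on the complex tangent space $H\cong\CC^m$ of $O$ at $p$, as one of the following groups:
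\begin{enumerate}
\item[(a)] $SU_m$ or $U_m$; $U_1\cdot SO_3$ with $m=3$; $Sp_2$ or $U_1\cdot Sp_2$ with $m=4$;
\item[(b)] $U_{m-1}\times U_1$;
\item[(c)] $K_{a,b}:=SU_{m-1}\cdot\{\diag(t^a,\dots,t^a,t^b):|t|=1\}$, with $a,b$ coprime integers.
\end{enumerate}
Up to conjugation, these are all closed connected subgroups of $U_m$ of dimension at least $(m-1)^2$.
\end{proposition}

\pf Let $\nu$ be the normal space at $p$ and $f:=\dim_\CC(\nu+i\nu)\le\dim_\RR\nu$. Since $I_p$ fixes $\nu+i\nu$ pointwise, it embeds in $U_{n-f}$. Thus $d(M)\le(n-f)^2+2n-f$, which is at most $n^2-2n+2$ if $f\ge2$. Hence $f=1$, and $O$ is a real or complex hypersurface. In the real case $K\subset U_m$ and
$$
\dim K=d(M)-(2n-1)\ge(m-1)^2.
$$

Suppose that $K$ is reducible. Since $j^2+(m-j)^2<(m-1)^2$ for $2\le j\le m-2$, it is a subgroup of codimension at most 1 in $U_{m-1}\times U_1$. It therefore contains $SU_{m-1}$, and we get (b) or (c).

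Suppose that $K$ is irreducible. Its commutator subgroup is then irreducible and has dimension at least $m^2-2m$. A proper irreducible semisimple subgroup of $SU_m$ has dimension at most $m(m+1)/2$. For simple groups this is read off from the degrees of their smallest representations, and a non-simple one lies in some $SU_a\otimes SU_b$ with $ab=m$, $a,b\ge2$. So either $K\supset SU_m$ or $m\le5$. For $m\le5$ the proper irreducible semisimple subgroups are $SO_4$, $Sp_2$, $SO_5$ and images of $SU_2$. Comparing dimensions gives (a).\qed

Let $\fq_x$ be the kernel of the complex-linear evaluation map $\fg^\CC\to T_xM$, and $\fq:=\fq_p$. This is a subalgebra, and $\fq\cap\fg=\fk$. If $O$ is a real hypersurface, then $I_p$ fixes $i\nu$, so $O$ carries a $G$-invariant real 1-form $\theta$ whose kernel is the complex tangent bundle.

\begin{lemma}\label{curves}
(i) If $\fa\subset\fg$ is an abelian subalgebra, then $\fa(p)$ contains no complex line.

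(ii) Let $O$ be a real hypersurface. Suppose that a cover of $O$ is a principal bundle over a complex manifold $X$, with connection form $\theta$ and curvature $\omega$, and that the projection is complex-linear on $\ker\theta$. Then no entire curve $f$ in $X$ satisfies $f^*\omega=0$.
\end{lemma}

\pf If $U,V\in\fa$ and $V(p)=iU(p)\ne0$, then $s+it\mapsto\exp(sU+tV)p$ is an entire curve. In (ii) the connection induced over $\CC$ would be flat, and a horizontal lift of $f$ would give an entire curve in $O$.\qed

The map in the next lemma is the normalizer, or $\fg$-anticanonical, map (see \cite{HO}).

\begin{lemma}\label{mu}
Let $O$ be a real hypersurface and $M^\circ$ the complement of the orbits that are complex submanifolds. Suppose that a connected complex group with Lie algebra $\fg^\CC$ acts transitively on a complex manifold $Y$, that distinct points of $Y$ have distinct isotropy algebras, and that $\fq$ is one of them. Then sending $x$ to the point with isotropy algebra $\fq_x$ defines a local biholomorphism $\mu:M^\circ\to Y$. It is equivariant for the action of $G$ on $Y$ through $\Ad$.
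\end{lemma}

\pf For $V:=T_xO(x)$, the space $(V+iV)^\perp$ is an $I_x$-invariant subspace of $V^\perp$. It is therefore zero or all of $V^\perp$, and in the second case $O(x)$ is complex. So the fields of $\fg^\CC$ span every tangent space of the connected manifold $M^\circ$, and their local flows are transitive on it. These flows move $\fq_x$ by the corresponding inner automorphisms. Hence $\mu$ is defined on $M^\circ$ and intertwines the two local actions of $\fg^\CC$.\qed

The following lemma adapts the argument of \cite[Section 3]{I2}.

\begin{lemma}\label{product}
Let $\fs\cong\mathfrak{su}_{k,1}$ be an ideal of $\fg$, with connected subgroup $G_\fs$. Suppose that $G_\fs p$ is a complex submanifold equivariantly covered by $B^k$. Then $M\cong B^k\times N$ for some hyperbolic manifold $N$.
\end{lemma}

\pf The stabilizer $U\subset G_\fs$ of a point of $B^k$ over $p$ is a maximal subgroup and is its own normalizer. Hence $U=G_\fs\cap I_p$. Every $I_x$ contains a $G$-conjugate of $U$, which is a $G_\fs$-conjugate because $\fs$ is a direct summand of $\fg$. As $I_x$ is compact, $G_\fs\cap I_x$ equals this conjugate. Assigning to $x$ its isotropy algebra in $\fs$ thus gives a smooth equivariant fibration $M\to B^k$. Its fiber $N$ through $p$ is connected, and is a complex submanifold since it is the fixed set of $U$.

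The map $(gU,x)\mapsto gx$ is a diffeomorphism $B^k\times N\to M$, holomorphic in $x$. For $x\in N$ the space $\fs(x)$ is the unique $U$-invariant complement of $T_xN$, hence is complex. It induces one of the two invariant complex structures on $G_\fs/U$, and by connectedness this is the structure induced at $p$. So the map is biholomorphic.\qed

\section{Real Hypersurface Orbits: Central Vector Fields}\label{center}

In Sections \ref{center}--\ref{exceptional} the orbit $O$ is a real hypersurface.

\begin{proposition}\label{central}
Suppose that $\fg$ has non-zero center. Then the center is a line $\RR Z$, and $\mathcal T:=\exp\RR Z$ acts freely and properly on $O$. The quotient $X:=O/\mathcal T$ is a complex manifold, and $\theta$, normalized by $\theta(Z)=1$, is a connection form. Let $\omega$ be its curvature. If $(X,\omega)$ is a base, then $M$ is a manifold of the corresponding type.
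\end{proposition}

\pf Let $Z\ne0$ be central. The field $iZ$ is $G$-invariant. If it is tangent to an orbit at one point, it is tangent to that orbit everywhere and complete on it. Then $Z$ vanishes on the orbit, since otherwise its complex flow gives an entire curve. A non-zero holomorphic field cannot vanish on a real hypersurface, so $iZ$ is transversal to all hypersurface orbits. In particular these orbits are principal and $\theta(Z)\ne0$. As this applies to every non-zero central element, the center is a line. Therefore $\mathcal T$ is closed. An element of $\mathcal T$ that fixes a point of $O$ fixes all of $O$ and is the identity. The $CR$-structure of $O$ descends to a complex structure on $X$.

The space $M/G$ is not compact, for otherwise $iZ$ would be complete. Hence the union $M'$ of the principal orbits is either $M$ or the complement of a single orbit $\Sigma$ of codimension at least 2. The field $iZ$ induces a field without zeros on the open interval $M'/G$. Its flow thus identifies $M'$ with $O\times(a,b)$, and $(a,b)\ne\RR$ by hyperbolicity. The complex structure does not depend on the second coordinate, so it extends to $O\times\RR$. This makes $O\times\RR$ a holomorphic principal $\mathcal T^\CC$-bundle over $X$.

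If $\mathcal T$ is a circle, $O\times\RR$ is the complement of the zero section in a Hermitian line bundle $E$ whose unit circle bundle is $O$. Its curvature is a constant multiple of $\omega$, and we rescale $\omega$ accordingly. After dualizing $E$ and rescaling the norm if necessary, $M'$ is a shell. If $\mathcal T\cong\RR$, then $\omega$ is exact. It would vanish on a compact factor of $X$, so Lemma \ref{curves}(ii) excludes such factors. Dividing by a lattice in $\mathcal T$, we see that $M'$ is the universal cover of a shell.

Suppose now that $\Sigma$ is present. The local flow of $iZ$ preserves the dimensions of orbits, so $iZ$ is tangent to $\Sigma$. Hence $\Sigma$ is the zero set of $Z$. It follows that $\mathcal T$ is a circle and that $\Sigma$ is a complex submanifold. Let $\mathcal N$ be its normal bundle, of rank $l$. Since $I_x$ is irreducible on $\mathcal N_x$, the group $\mathcal T$ acts on $\mathcal N$ through a character, which is faithful. We use it to identify $\mathcal T$ with $U_1$. In Bochner coordinates near a point of $\Sigma$ the action is $\lambda\cdot(s,u)=(s,\lambda u)$.

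The complexified flow moves every orbit toward $\Sigma$. So $\lambda\cdot x$ is defined for all $x\in M$ and $|\lambda|\le1$, and $0\cdot x\in\Sigma$. Put
$$
\Psi(x):=\frac{d}{d\lambda}\Big|_{\lambda=0}\lambda\cdot x\in\mathcal N.
$$
This map is holomorphic and $G$-equivariant, is the identity in Bochner coordinates, and satisfies $\Psi(\lambda\cdot x)=\lambda\Psi(x)$. It is therefore an open embedding. Its image is an invariant hyperbolic domain containing the zero section, that is, the unit ball bundle of an invariant metric. Thus $X=\mathbb P(\mathcal N)$, and we may take $E$ to be the tautological bundle.

The orbit $\Sigma$ is a point or is equivalent to a bounded domain. Hence $X\to\Sigma$ is the projection along the compact factor of $X$, and $X=D\times\CP^{l-1}$ with $D\cong\Sigma$. A Hermitian line bundle on a simply connected manifold is determined by its curvature. So $E$ is isometric to the tautological bundle associated with $D\times\CC^l$ and the norm $|u|^2e^{\varphi(z)}$, where $\ddb\varphi=\omega|_D$. The resulting norm-preserving biholomorphism $\mathcal N\setminus\Sigma\to D\times(\CC^l\setminus\{0\})$ extends across the zero sections, and $M$ is a ball bundle.\qed

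\section{Real Hypersurface Orbits: Isotropy without Fixed Vectors}\label{nofixed}

\begin{proposition}\label{propnofixed}
Suppose that $K$ fixes no non-zero vector of $H$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $n=3$, $K=K_{1,-1}$, and the normalizer of $\fq$ in $\fg$ is $\fk$;
\item[(ii)] $\fg$ has non-zero center and the pair $(X,\omega)$ of Proposition \ref{central} is a base, so that $M$ is of one of the types $1$--$4$.
\end{enumerate}
If $d(M)>n^2-2n+3$, then (ii) holds with a base (1) or (2), on which $G$ acts by isometries.
\end{proposition}

\pf By Proposition \ref{dim}, the center of $K$ also fixes no non-zero vector of $H$. Let $\fl\subset\fg$ be the subalgebra fixed by this center and $\fp$ its invariant complement. Then
$$
\fg=\fl\oplus\fp,\qquad\fl=\fk\oplus\RR Z,\qquad[Z,\fk]=0,\qquad[\fl,\fp]\subset\fp
$$
for some $Z$, not necessarily central. Evaluation at $p$ identifies $\fp$ with $H$ and gives it a complex structure $J$. We have $\fq=\fk^\CC\oplus\fp^{0,1}$, where $\fp^{0,1}:=\{u+iJu:u\in\fp\}$. The normalizer of $\fk$ is $\fl$, so the normalizer of $\fq$ in $\fg$ is $\fk$ or $\fl$. It is $\fl$ exactly when $\ad Z$ commutes with $J$.

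Let $\omega$ be the form $d\theta$ on $\fp$. Up to a non-zero factor, $\omega(u,v)$ is the $Z$-component of $[u,v]$. It has type $(1,1)$ and is $\ad\fl$-invariant.

\begin{lemma}\label{commutes}
The operator $\ad Z$ commutes with $J$, except possibly when $m=2$ and $K=K_{1,-1}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{commutes}:} The antilinear part of $\ad Z|_\fp$ defines a $K$-invariant complex bilinear form on $H$. Apart from the stated exception, non-zero such forms exist only for $SU_2$ with $m=2$, for $Sp_2$, and for $K_{0,1}=SU_2\times U_1$ with $m=3$. In each case the form is supported on the irreducible summand $\fp_1\subset\fp$ of quaternionic type. Considering the center of $K$ we see that $[\fp_1,\fp_1]\subset\fl$.

Suppose that $\omega|_{\fp_1}=0$. Then $\fk+\fp_1$ is a subalgebra. Its orbit through $p$ is an immersed complex submanifold, and is a complete locally Hermitian symmetric space whose holonomy algebra consists of trace-free operators. Such a space is flat and contains entire curves. So $\omega|_{\fp_1}$ is a non-zero multiple of the K\"ahler form of a $K$-invariant metric. Now $\ad Z|_{\fp_1}$ lies in the commutant of $K$, the algebra of quaternions, and is thus the sum of a real scalar and a skew-symmetric operator. Since it preserves $\omega$, the scalar is zero. It then preserves both the metric and $\omega$, hence $J$.\qed

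From now on assume that (i) fails, so that $Z$ normalizes $\fq$. Let $L:=K\exp\RR Z$. This is the identity component of the normalizer $N_G(\fq)$. Let $C$ be the component through $p$ of the fixed set of $K$. It is a closed complex curve, and it meets all orbits because it contains the normal geodesic through $p$. The field $Z$ is tangent to the hyperbolic curve $C$ and complete on it, so it has at most one zero $x_0$ there. Let $C'\subset C$ be the set where $Z\ne0$. The local complex flow of $Z$ is transitive on $C'$, whence $\fq_x=\fq$ for all $x\in C'$.

It follows that $T_xM=\fp\oplus T_xC$ for $x\in C'$, with the same structure $J$ on $\fp$ for every $x$. Thus
$$
\hat M:=G\times_LC'\longrightarrow M,\qquad[g,x]\mapsto gx,
$$
is a local diffeomorphism. With the induced complex structure $\hat M$ is hyperbolic, and the maps $\sigma_s[g,x]:=[g,\exp(sZ)x]$ are holomorphic and commute with $G$. The automorphism $\exp(sZ)\circ\sigma_{-s}$ fixes $[1,p]$, and its differential acts on $\fp$ as $\Ad\exp(sZ)$. Isotropy subgroups in $\Aut(\hat M)$ are compact, so $\Ad L$ preserves a Hermitian metric on $\fp$.

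The algebra $\fq+\CC Z$ defines an invariant complex structure on $G/L$, and $\omega$ defines an invariant form, which is the curvature of $G/K\to G/L$. Let $\tilde X$ be the universal cover of $G/L$. By Lemma \ref{curves}(ii), $\omega$ vanishes along no entire curve in $\tilde X$.

\begin{lemma}\label{isbase}
The pair $(\tilde X,\omega)$ is a base. If $\dim K>(m-1)^2$, it is a base (1) or (2), and $\fg$ acts on it by infinitesimal isometries.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{isbase}:} {\bf Case 1.} $[\fp,\fp]\subset\fl$.

Here $\tilde X$ is a Hermitian symmetric space and $\omega$ is parallel. So $\omega$ is a linear combination of the K\"ahler forms of the irreducible non-flat factors plus a constant form on the flat factor. The latter form has no null lines and is therefore definite. We may choose the flat metric to be proportional to it. Let $K'\supset K$ be the product of the full connected isotropy groups of the factors. It contains the unitary scalars of each factor and is one of the groups of Proposition \ref{dim}.

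If there are several factors, then $K'=U_{m-1}\times U_1$ and we obtain (2). If there is one factor and $K'$ is transitive on directions, the holomorphic sectional curvature is constant and we obtain (1). The remaining group $K'=U_1\cdot SO_3$ has dimension $(m-1)^2$ and gives (3).

{\bf Case 2.} $[\fp,\fp]\not\subset\fl$.

Since $\fq$ is a subalgebra, the bracket has no component $\Lambda^2\fp^{0,1}\to\fp^{1,0}$. Its $\fp$-component therefore yields a non-zero $K$-invariant element of $H\otimes H\otimes\bar H$. So $K$ contains no non-trivial scalar, and $K=K_{a,b}$. In particular, $\dim K=(m-1)^2$. Write $H=H_1\oplus H_2$ and $\fp=\fp_1\oplus\fp_2$, with $\dim_\CC H_2=1$. The center of $K$ acts on each $H_i$ by a non-trivial character, so an invariant in $H_i\otimes H_j\otimes\bar H_l$ requires $i=j\ne l$. Interchanging the summands if necessary when $m=2$, we get $K=K_{1,2}$ and $m\in\{2,3\}$.

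The operator $\ad Z$ acts on $\fp_1$ and $\fp_2$ by imaginary scalars. It annihilates the invariant just found, so the scalars are in the ratio $1:2$. Subtracting from $Z$ an element of the center of $\fk$, we may assume that $Z$ is central in $\fg$. The weights show that $\fg_+:=\fl+\fp_2$ is a subalgebra, $[\fg_+,\fp_1]\subset\fp_1$ and $[\fp_1,\fp_1]\subset\fg_+$.

If $[\fp_2,\fp_1]=0$, then $\fp_2\subset[\fp_1,\fp_1]$, and $\fp_2$ is abelian by the Jacobi identity. This contradicts Lemma \ref{curves}(i). Hence $\fp_2$ acts faithfully on $\fp_1$, by antilinear maps commuting with $SU_{m-1}$. Such maps form a real plane, so all of them occur. Consequently $\fg_+=\fs\oplus\RR Z$, where $\fs$ acts on $\fp_1$ as $\mathfrak{sl}_2(\RR)$ on $\RR^2$ if $m=2$, and as $\mathfrak{so}_4$ on $\RR^4$ if $m=3$.

Let $m=2$. By $\fs$-equivariance $[\fp_1,\fp_1]\subset\RR Z$, so $\fg/\RR Z=\mathfrak{sl}_2(\RR)\ltimes\RR^2$. The group $SL_2(\RR)\ltimes\RR^2$ acts transitively on the manifold in (4) by
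\begin{equation}\label{jacobi}
(\tau,z)\mapsto\left(\frac{a\tau+b}{c\tau+d},\frac{z+s\tau+t}{c\tau+d}\right),
\end{equation}
and its isotropy subgroup $SO_2$ has weights $2,1$. The weights determine the invariant complex structure up to sign, and the sign is reversed by conjugation with $\diag(1,-1)$. So $\tilde X$ is this manifold. The invariant real $(1,1)$-forms on it form a plane, which consists of the forms in (4).

Let $m=3$. There is no $\mathfrak{so}_4$-invariant 2-form on $\RR^4$, so $[\fp_1,\fp_1]\subset\fs$. Hence $\fg':=\fs+\fp_1$ is the isometry algebra of a real 4-dimensional space form, which is not flat by Lemma \ref{curves}(i). Thus $\fg'$ is $\mathfrak{so}_5=\mathfrak{sp}_2$ or $\mathfrak{so}_{4,1}=\mathfrak{sp}_{1,1}$. The center of $\fk$ grades $\fg'^\CC$ with components of dimensions $1,2,4,2,1$. The image of $\fq$ is the corresponding parabolic subalgebra, the stabilizer of a line in $\CC^4$. Therefore
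$$
\tilde X=\left\{[u:v]\in\CP^3:u,v\in\CC^2,\ |u|^2\pm|v|^2>0\right\}.
$$
As $\fg'$ is semisimple, every invariant closed 2-form is the differential of a $K$-invariant functional on $\fg'$, and these functionals form a line. So $\omega$ is a multiple of $\ddb\ln(|u|^2\pm|v|^2)$. The minus sign is excluded by the curve $u=(1,\zeta)$, $v=(0,\zeta)$. The plus sign gives (1).\qed

We return to the proposition and show that $N_G(\fq)=L$. Write $\tilde X=X_c\times X_s$, where $X_c$ is the product of the compact factors and $X_s$ is Stein. The fields of $\fk$ have a single common zero $o$ in $X_s$. A deck transformation of $\tilde X\to G/N_G(\fq)$ is holomorphic, so it permutes the sets $X_c\times\{y\}$. It commutes with $\fk$, so it preserves $X_c\times\{o\}$. By the holomorphic Lefschetz formula it has a fixed point there, and is thus the identity. Hence $N_G(\fq)=L$ and $G/L=\tilde X$.

If $gx=x'$ with $x,x'\in C'$, then $g$ normalizes $\fq$ and so lies in $L$. Thus $\hat M\to M$ is injective. The generator $\xi$ of $\sigma_s$ is therefore a complete $G$-invariant holomorphic field on $G\cdot C'$, equal to $Z$ on $C'$. If $x_0$ exists, its isotropy algebra contains $\fl$, and the complement of $G\cdot C'$ is the singular orbit $O(x_0)$. The normal geodesic in $C$ then passes through $x_0$, so points close to $O(x_0)$ are $G$-translates of points of $C$ close to $x_0$. Hence $\xi$ extends continuously by zero to $O(x_0)$, and the extension is holomorphic by Rad\'o's theorem.

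In either case $\xi$ is a non-zero central element of $\fg$, and $\xi-Z\in\fk$. Since $I_p\subset L=K\exp\RR\xi$, the manifold $X$ of Proposition \ref{central} is $G/L$. Lemma \ref{isbase} now completes the proof.\qed

\section{Real Hypersurface Orbits: Isotropy with a Fixed Vector}\label{fixed}

If $K$ fixes a non-zero vector of $H$, then Proposition \ref{dim} gives $K=U_k$, where $k:=n-2$, and $d(M)=n^2-2n+3$.

\begin{proposition}\label{propfixed}
In this case $M$ is of type $5$, or $M\cong B^{n-2}\times N$ with $d(N)=3$.
\end{proposition}

\pf As a $K$-module, $\fg$ is the sum of $\fk$, a trivial 3-dimensional module, and a module $\fv\cong\CC^k$ such that $\fv(p)$ is a complex subspace. The centralizer of $\fk$ has dimension 4 and acts on $\fv$ by complex scalars, the center of $\fk$ giving the imaginary ones. Let $\fh$ be the subalgebra of the centralizer that acts by real scalars, and $\chi:\fh\to\RR$ the resulting character. Then $\fg=\fk\oplus\fh\oplus\fv$. Since $-\mathrm{id}\in K$, we have
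$$
[u,v]=\mathcal R(u,v)+\Im\langle u,v\rangle Z\qquad(u,v\in\fv),
$$
with $\mathcal R(u,v)\in\fk$ and a fixed $Z\in\fh$. Applying $V\in\fh$ to this identity gives
\begin{equation}\label{relations}
\chi(V)\mathcal R=0,\qquad[V,Z]=2\chi(V)Z.
\end{equation}
Taking $V=Z$ we get $\chi(Z)=0$. So $\fs:=\fk+\RR Z+\fv$ is an ideal in which $Z$ is central. The pair $(\fs/\RR Z,\fk)$ is symmetric with isotropy $U_k$, and hence is the pair of a space form $X^k_\varepsilon$.

We will use the fact that manifolds of types 1 and 2 have $d>n^2-2n+3$. Indeed, the connected group of holomorphic isometries of the base lifts to them, and the rotations of the fibers add one dimension.

{\bf Case 1.} $Z=0$.

The orbit of $\fs$ through $p$ is a complex submanifold covered by $X^k_\varepsilon$. Hence $\varepsilon=-1$, and Lemma \ref{product} gives $M\cong B^{n-2}\times N$. By additivity, $d(N)=3$.

{\bf Case 2.} $Z\ne0$ and $\chi=0$.

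Now $\fh$ commutes with $\fs$. By Proposition \ref{central} the center of $\fh$ is exactly $\RR Z$, so $\fh$ is the Heisenberg algebra or $\mathfrak{aff}(\RR)\oplus\RR$. Its adjoint group $P$ is $\RR^2$ or the connected affine group of the line. Through the adjoint groups of $\fs/\RR Z$ and $\fh$, the group $G$ acts transitively on the simply connected manifold $X^k_\varepsilon\times P$. The stabilizer of the base point is connected, and so equals $K\mathcal T$.

The image of $I_p$ in $P$ is compact, hence trivial. Its image in the isometry group of $X^k_\varepsilon$ preserves $\fk$ and the complex structure of $\fv$, hence fixes the base point. Thus $I_p\subset K\mathcal T$ and $X=X^k_\varepsilon\times P$. By $K$-invariance, the complex structure and $\omega$ split along this product. They are left-invariant on $P$, so $P$ is $\CC$ or $\Delta$ with a constant multiple of its K\"ahler form. If both factors are flat, $\omega$ is definite by Lemma \ref{curves}(ii). Therefore $(X,\omega)$ is a base (1) or (2), and $M$ is of type 1 or 2. This contradicts $d(M)=n^2-2n+3$.

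{\bf Case 3.} $Z\ne0$ and $\chi\ne0$.

By (\ref{relations}), $\mathcal R=0$ and $\fa:=\ker\chi$ is a 2-dimensional abelian ideal containing $Z$. Choose $V\in\fh$ with $\chi(V)=1/2$ and put $A:=\ad V|_\fa$, so that $AZ=Z$. These relations identify $\fg$ with the Lie algebra of the group $G_A$ of the maps
$$
\begin{array}{lll}
z&\mapsto&e^{t/2}Uz+a,\\
w&\mapsto&e^{tA}w+\bigl(2e^{t/2}\langle Uz,a\rangle+|a|^2\bigr)e_1+ib,
\end{array}
$$
where $U\in U_k$, $a\in\CC^k$, $b\in\RR^2$, $t\in\RR$. The identification can be taken complex-linear on $\fv$, and $\fa$ corresponds to the translations $ib$. By Lemma \ref{curves}(i), $\fa(p)$ spans over $\CC$ the fixed plane of $K$ in $T_pM$. Hence
\begin{equation}\label{qform}
\fq=\fk^\CC\oplus\fv^{0,1}\oplus\CC(V+W)\qquad\hbox{for some }W\in\fa^\CC.
\end{equation}

Suppose first that $A$ is singular. We may assume that $A=\diag(1,0)$, and then $Z':=i\partial/\partial w_2$ is central. The algebra $\fg/\RR Z'$ acts on $X$ and on the space $\CC^{n-1}$ of the variables $(z,w_1)$. By (\ref{qform}), the image of $\fq$ is the complex isotropy algebra of exactly one point of $\CC^{n-1}$. As in Lemma \ref{mu}, we get an equivariant local biholomorphism from the homogeneous space $X$ onto an open orbit. The open orbits are $\{\rho>0\}$ and $\{\rho<0\}$, where $\rho:=\Re w_1-|z|^2$. Both are simply connected, so $X$ is one of them.

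An invariant 1-form on $O$, viewed as a functional on $\fg$, vanishes on $\fk+\fv$. Since $[\fg,\fg]\subset\fk+\fv+\RR Z$, its differential is determined by its value on $Z$. Applying this to $\theta$ and to the pull-back of $d^c\ln|\rho|$, we see that $\omega$ is a multiple of $\ddb\ln|\rho|$. The curve $\zeta\mapsto(e^\zeta,0,\dots,0)$ and Lemma \ref{curves}(ii) exclude $\{\rho<0\}$. So $X\cong B^{n-1}$ and $M$ is of type 1, again a contradiction.

Thus $A$ is invertible. Then (\ref{qform}) is the complex isotropy algebra of exactly one point of $\CC^n$, and Lemma \ref{mu} applies with $Y=\CC^n$. The group $G_A$ is a semidirect product of $U_k$ and a simply connected solvable group, so its compact subgroups have dimension at most $k^2$. Hence all orbits in $M$ are real hypersurfaces, and $\mu$ is defined on all of $M$.

Put $\pi(z,w):=\Re w-|z|^2e_1$. The $G_A$-orbits are the preimages under $\pi$ of the trajectories of $e^{tA}$. So $\mu(M)=M_\Omega$ for an invariant domain $\Omega$ not containing $0$. Every orbit in $M_\Omega$ is a copy of the contractible space $G_A/U_k$, so $\mu$ is injective on each orbit. The orbit over the negative $e_1$-axis contains entire curves, and these would lift to $M$. Hence $\Omega$ lies in the plane slit along that half-axis. Any two orbits in $M$ are joined by a normal geodesic, which $\pi\circ\mu$ maps to an arc transversal to the flow. The slit plane is simply connected and contains no rest point, so by the Poincar\'e--Bendixson argument this arc meets each trajectory at most once. Thus $\mu$ is injective and $M\cong M_\Omega$.\qed

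\section{Real Hypersurface Orbits: The Exceptional Case $n=3$}\label{exceptional}

\begin{proposition}\label{propexc}
In case (i) of Proposition \ref{propnofixed} the manifold $M$ is of type $6$.
\end{proposition}

\pf The weights of the circle $K$ give a grading $\fg^\CC=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with 2-dimensional components and $\fg_0=\fl^\CC$. We have $\fq=\fk^\CC\oplus\CC e\oplus\CC f$, where $e\in\fg_1$, $f\in\fg_{-1}$, $[e,f]\in\fk^\CC$, and $e,\bar f$ is a basis of $\fg_1$. By Lemma \ref{curves}(i), $[e,\bar e]\ne0$ and $[f,\bar f]\ne0$.

Suppose that $[e,f]=0$. As $[\bar e,f]=0$ for reasons of weight, $h:=[e,\bar e]$ commutes with $f$. So $h\notin\fk^\CC$, and $\ad h$ preserves the centralizer of $f$ in $\fg_1$, which is $\CC e$. Then $\fg_0=\fk^\CC+\CC h$ normalizes $\fq$, contrary to the assumption.

Thus $\fq\cong\mathfrak{sl}_2(\CC)$. The module $\fg^\CC/\fq$ has weights $0,\pm1$ and is the adjoint module. Hence the radical of $\fg^\CC$ is either an abelian ideal complementary to $\fq$ or zero.

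In the first case $\fg$ is the algebra of $SO_3\ltimes i\RR^3$ or $SO_{2,1}\ltimes i\RR^3$, acting on $Y:=\CC^3$. The Levi subalgebra $\fq$ is the isotropy algebra of a unique point of $Y$. In the second case $\fg^\CC=\mathfrak{sl}_2(\CC)\oplus\mathfrak{sl}_2(\CC)$, and $\fq$ is the graph of an automorphism. It is then the isotropy algebra of a unique point of $Y:=PGL_2(\CC)\subset\CP^3$, and $\fg$ is the algebra of one of the four real forms $\Gamma_j$. In all six cases Lemma \ref{mu} gives a map $\mu:M^\circ\to Y$.

{\bf Step 1.} The manifold $M^\circ$.

The connected isotropy subgroup in $\Ad G$ of any point of $\mu(M^\circ)$ is compact and contains a circle. For $SO_{2,1}\ltimes i\RR^3$ this forces $\Re z$ to be timelike, and we may assume that it lies in the forward cone. For $\Gamma_j$ we conjugate the circle into the diagonal subgroup. This shows that every orbit in $\mu(M^\circ)$ contains a diagonal matrix or, for $j\le3$, an antidiagonal one. For $j=1,2$ the factor $SU_2$ interchanges the two kinds. Compactness of the isotropy at $\diag(1,t)$ excludes $|t|=1$ for $j=3$ and $t<0$ for $j=4$.

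Let $j=3$, and let $g$ lie on the orbit of $\diag(1,t)$ with $|t|<1$. Multiplying out, we find that the ratios of $g_{12},g_{21},g_{22}$ to $g_{11}$ all have the form $(u+s\bar v)/(v+s\bar u)$ with $|u|<|v|$ and $|s|<1$. Therefore
\begin{equation}\label{bounded}
|g_{12}|,\ |g_{21}|,\ |g_{22}|<|g_{11}|\qquad\hbox{on }W_3(-1,1).
\end{equation}
So the admissible orbits form four disjoint open sets, according to which entry is largest. These sets are permuted by interchanging rows and columns, and we may assume that $\mu(M^\circ)\subset W_3(0,1)$.

Thus $\mu(M^\circ)$ lies in the domain $Y_0$ of the following table, in which $x=\Re z$. The action on $Y_0$ is proper, and its orbits are the level sets of $\rho$.
$$
\begin{array}{lll}
\hbox{group}&Y_0&\rho\\ \hline
SO_3\ltimes i\RR^3&\CC^3&|x|\in[0,\infty)\\
SO_{2,1}\ltimes i\RR^3&T_3&x_1^2-x_2^2-x_3^2\in(0,\infty)\\
\Gamma_1&PGL_2(\CC)&|t|\in(0,1]\\
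\Gamma_2&PGL_2(\CC)&|t|\in(0,\infty)\\
\Gamma_3&W_3(0,1)&|t|\in(0,1)\\
\Gamma_4&W_4(-\pi,\pi)&\arg t\in[0,\pi)
\end{array}
$$
The end-points included in these intervals correspond to totally real orbits, and elsewhere $\rho$ is a submersion. So $\rho\circ\mu$ is strictly monotone on $M^\circ/G$, and the preimage of each orbit in $\mu(M^\circ)$ is a single orbit. On that orbit $\mu$ is a covering. Pulling back an invariant metric from $Y_0$, we see that the same holds on a tubular neighborhood. Hence $\mu$ is a covering of the invariant domain $\mu(M^\circ)$.

Some invariant domains contain entire curves and must be discarded. For $SO_3\ltimes i\RR^3$ this happens when $\rho$ is unbounded. For $\Gamma_1$ and $\Gamma_2$ consider the curves
$$
\zeta\mapsto\begin{pmatrix}c&0\\ \zeta&1/c\end{pmatrix},\qquad
\zeta\mapsto\begin{pmatrix}e^\zeta&e^\zeta\\-e^{-\zeta}&e^{-\zeta}\end{pmatrix}.
$$
The first one, with $c$ large, shows that $|t|$ stays away from $0$. The second one lies in the $\Gamma_2$-orbit $|t|=1$, whose two sides are exchanged by interchanging the columns. The remaining domains are the domains $W_j(r,R)$ and the tubes (\ref{tubes}), and the tubes are simply connected. This proves the proposition if $M=M^\circ$.

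{\bf Step 2.} Complex orbits.

A complex orbit $\Sigma$ is contractible and has real dimension 0, 2 or 4. Its isotropy subgroups are therefore maximal compact subgroups of $G$. Such subgroups have codimension 3 for $SO_3\ltimes i\RR^3$ and $\Gamma_4$, and codimension at least 5 for $SO_{2,1}\ltimes i\RR^3$. So these cases are excluded. For $\Gamma_1$ the orbit would be a point, but $\mathfrak{su}_2\oplus\mathfrak{su}_2$ does not embed in $\mathfrak u_3$. For $\Gamma_2$ it would be a curve fixed pointwise by $SU_2$. After linearization, $\mathfrak{su}_2$ would annihilate a local holomorphic coordinate. This is impossible, because $\mathfrak{su}_2^\CC$ spans all tangent spaces of $Y$, hence of $M^\circ$.

For $\Gamma_3$ the orbit $\Sigma$ is a complex hypersurface, and its isotropy subgroups are 2-tori. In particular $G$ has finite center. By (\ref{bounded}), $\mu$ extends holomorphically to $M$, with values in the chart $g_{11}=1$. The diagonal torus fixes only the origin of this chart. So $\mu$ maps $\Sigma$ onto the orbit of $\diag(1,0)$, and does so bijectively because this orbit is a bidisc. By monotonicity of $\rho\circ\mu$ there is no other complex orbit, and $\mu:M\to W_3(-1,R)$ induces a homeomorphism of orbit spaces for some $R$. Both actions are proper, so $\mu$ is proper. The covering $M^\circ\to W_3(0,R)$ thus has finite degree $l$. Its base is a punctured disc bundle over the bidisc, with fundamental group generated by a loop around $\{\det g=0\}$. Hence $\det\mu$ has a holomorphic $l$th root $w$ on $M$, and $(\mu_{12},\mu_{21},w)$ maps $M$ biholomorphically onto (\ref{branched}).\qed

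\section{The Case of Complex Hypersurface Orbits}\label{complex}

\begin{proposition}\label{propcomplex}
If $O$ is a complex hypersurface, then $M\cong B^{n-1}\times S$ with $d(S)=0$, or $M\cong B^{n-2}\times N$ with $d(N)=3$.
\end{proposition}

\pf Since $I_p$ acts trivially on the normal space, $G$ acts effectively on $O$. So $O$ is a hyperbolic manifold of dimension $m$ with $d(O)\ge\dim G\ge m^2+2$. By \cite{IKra} it is $B^m$ or $B^{m-1}\times\Delta$.

Let $O\cong B^m$. A proper connected subgroup of $\Aut(B^m)$ fixes a point of the closed ball or preserves a proper totally geodesic submanifold \cite{CG}. If it is transitive, it must fix a boundary point, and then its dimension is at most $m^2+1$. Hence $\fg=\mathfrak{su}_{m,1}$. If $O\cong B^{m-1}\times\Delta$, then $\fg=\mathfrak{su}_{m-1,1}\oplus\mathfrak{su}_{1,1}$ for reasons of dimension. In both cases the assertion follows from Lemma \ref{product} and the additivity of $d$.\qed

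\section{The Homogeneous Case}\label{homog}

\begin{proposition}\label{prophomog}
The homogeneous hyperbolic manifolds with $n\ge3$ and $d(M)\ge n^2-2n+3$ are exactly those in (i) of Theorem \ref{main}.
\end{proposition}

\pf We have $d(B^k)=k^2+2k$ and $d(T_k)=(k+1)(k+2)/2$, so all domains in (i) satisfy the inequality. A product of balls of dimensions $n_i$ satisfies it if and only if $\sum_{i<j}n_in_j\le2n-2$. This gives exactly the products of balls in (i).

By the classification in \cite{H}, a homogeneous manifold with $d(M)\ge n^2-8$ is a product of balls, one of the seven domains in (i) that involve some $T_k$, or Pyatetskii-Shapiro's domain with $n=4$ and $d=10$. This settles $n\le5$.

Let $n\ge6$. We follow the method of \cite{IKra}, \cite{I2}, \cite{I6}. Realize $M$ as a homogeneous Siegel domain
$$
\{(z,w)\in\CC^l\times\CC^k:\Im w-F(z,z)\in C\},\qquad l=n-k.
$$
Let $s$ be the dimension of the group of linear maps of $\CC^l$ preserving $F$. Let $\gamma$ be the dimension of the group $G(C,F)$ of linear automorphisms of the cone $C$ that extend to linear automorphisms of $M$. We need the following facts, which are collected in \cite[Section 2]{I6} (see also \cite{KMO}, \cite{Sa}).
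\begin{itemize}
\item We have $d(M)\le2k+2l+s+\gamma+\dim\fg_{1/2}$, where $s\le l^2$, $\gamma\le k(k-1)/2+1$, and the graded component $\fg_{1/2}$ has dimension at most $2l$.
\item An element of $\fg_{1/2}$ is determined by a linear map $\Phi:\CC^k\to\CC^l$ such that, for every $z$, the map $x\mapsto\Im F(z,\Phi x)$ is an infinitesimal automorphism of $C$.
\item If $k\ge3$ and $\gamma\ge(k-2)(k-3)/2+k+1$, then $C$ is a Lorentz cone.
\item If $k\le3$, then $C$ is an orthant or the 3-dimensional Lorentz cone. If $C$ is an orthant, $M$ is a product of balls.
\end{itemize}

The first fact gives $d(M)\le b(k):=\frac32k^2-(2n+\frac52)k+n^2+4n+1$. The function $b$ is convex, with $b(4)=n^2-4n+15$ and $b(n)=(n+1)(n+2)/2$. Hence $k\ge4$ forces $n=6$. Then $d(M)\ge27$, while $b(4)=27$, $b(5)=26$, $b(6)=28$. If $k=6$, then $\gamma\ge15$ and $M\cong T_6$. If $k=4$, then $\gamma=7$ and $s=4$. The first equality makes $G(C,F)$ contain the connected Lorentz group. The second makes the values of $F$ span a line, which is $G(C,F)$-invariant. This is a contradiction.

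It remains to exclude the Lorentz cone with $k=3$ and $l\ge3$. Here $d(M)\ge l^2+4l+6$ and $\gamma\le4$. Suppose that the components of $F$ are proportional. Then the maps $x\mapsto\Im F(z,\Phi x)$ have rank at most 1. The algebra $\RR\oplus\mathfrak{so}_{2,1}$ has no element of rank 1, so $\fg_{1/2}=0$. Thus $d(M)\le l^2+2l+10$, which is too small.

If the components are not proportional, the group preserving $F$ is reducible. Then $s\le(l-1)^2+1$ and $d(M)\le l^2+2l+8+\gamma$. This forces $l=3$, $\gamma=4$, $s=5$. So $F$ is invariant under $U_2\times U_1$, and its values $F(z,z)$ span a plane in $\RR^3$ invariant under the connected Lorentz group. This is impossible.\qed

\section{Examples and Conclusion of the Proof}\label{examples}

\noindent{\bf Proof of Theorem \ref{main}:} Propositions \ref{dim}, \ref{propnofixed}, \ref{propfixed}, \ref{propexc}, \ref{propcomplex} and \ref{prophomog} show that every $M$ with $d(M)\ge n^2-2n+3$ is on the list. For the products, the converse and the value of $d$ follow from additivity.

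A manifold of any of the types 1--6 carries an algebra $\fg_*$ of complete holomorphic fields with real hypersurface orbits. For types 1--4 it is spanned by the rotation of the fibers and the lifts of the holomorphic Killing fields of $X$, or of the generators of (\ref{jacobi}). The lifts exist because $E$ is determined by its curvature. For types 5 and 6 it is the algebra of $G_A$ or of a group in the table of Section \ref{exceptional}. Its dimension is $n^2$ for type 1, $n^2-2n+4$ for type 2, and $n^2-2n+3$ otherwise. This proves the converse.

Let such an $M$ be hyperbolic and non-homogeneous, and suppose that $\fg\ne\fg_*$. Then $O$ is a real hypersurface and $d(M)>n^2-2n+3$. So Proposition \ref{propnofixed} gives a central field $Z$ and a base $O/\mathcal T$ of the form (1) or (2), on which $G$ acts by isometries. As $Z$ commutes with $\fg_*$, the non-zero vector $Z(p)$ is annihilated by $\fq\cap\fg_*^\CC$. For types 5 and 6 this is impossible, since that subalgebra is its own normalizer in $\fg_*^\CC$. For types 1--4 it shows that $Z$ is a multiple of the rotation of the fibers, so $O/\mathcal T$ is the original base $X$. Bases with different numbers among (1), (2), (3) are not biholomorphic. For types 1--3 we therefore get $\dim\fg\le\dim\fg_*$, a contradiction. For type 4 we get an embedding of $\mathfrak{sl}_2(\RR)\ltimes\RR^2$ in the isometry algebra of $\Delta\times\CC$. This is impossible, because the Levi subalgebra of the latter is an ideal. Hence $\fg=\fg_*$.\qed

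Corollary \ref{values} follows. The four non-homogeneous values are attained by $B^{n-1}\times S$ and $B^{n-2}\times\Delta\times S$, where $S$ is an annulus or a compact curve of genus 2.

The range of the theorem is optimal for every $n$. Let $D\subset\CC^2$ be a bounded complete Reinhardt domain that is equivalent neither to $\Delta^2$ nor to a domain $\{|z|^2+|w|^\alpha<1\}$. Then $d(D)=2$, so $d(B^{n-2}\times D)=n^2-2n+2$. Two such products are equivalent only if they differ by a dilation and a permutation of the coordinates (see \cite{Su} for both facts). Their equivalence classes thus depend on an arbitrary function of one real variable.

We close by discussing which manifolds of types 1--6 are hyperbolic. Call a coefficient of $\omega$ {\it essential} if it belongs to a flat or compact factor of $X$. For the base (4) the essential coefficient is $\alpha$. Recall that a manifold is hyperbolic if and only if its universal cover is.

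\begin{proposition}\label{hyp}
(i) All ball bundles are hyperbolic, as are all shells whose essential coefficients, if any, are positive. If an essential coefficient vanishes, no shell is hyperbolic. If there are essential coefficients and all are negative, $E_r$ is hyperbolic exactly for $r>0$.

(ii) Suppose that there are two essential coefficients, of opposite signs. Then there is $r_0\in(0,1]$ such that $E_r$ is hyperbolic for $r>r_0$ and is not hyperbolic for $r<r_0$. We have $r_0=1$ exactly when $X=\CP^{n-2}\times\CP^1$ and $-\beta/\alpha\in\{1,\dots,n-2\}$.

(iii) The domain $M_\Omega$ is hyperbolic if and only if the tube $\Omega+i\RR^2$ is hyperbolic and $\Omega$ contains no ray with direction $-e_1$.

(iv) All manifolds of type $6$ are hyperbolic, except possibly the covers of $W_2(r,1)$.
\end{proposition}

For the two-dimensional tubes in (iii) see \cite{I3}, \cite{HI}.\medskip

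\pf We use two tools. By Eastwood's theorem (see \cite{Ko}), a manifold is hyperbolic if it maps holomorphically to a hyperbolic manifold so that small open sets have hyperbolic preimages. Next, let $W$ be a non-hyperbolic domain in a Hermitian manifold, invariant under a group of holomorphic isometries that acts cocompactly on $\overline W$. Then Brody's reparametrization \cite{Br} gives an entire curve $f$ in $\overline W$ with $\|f'\|\le\|f'(0)\|=1$.

(i) Eastwood's theorem deals with the ball bundles, and lets us discard the bounded factors of $X$. Let the essential coefficients be positive. Over $\CC^k$ the shell $E_0$ is covered by a ball. Over a compact base $E^*$ is very ample, and $E_0$ embeds as a bounded part of an affine cone. Over $\CC^j\times\CP^k$ it maps to a shell over $\CP^k$, with the flat coordinates locally bounded. For (4), over a small disc in $\tau$ its universal cover embeds in the product of the disc with $\{\Re w>c(\Im z)^2\}\cong B^2$, where $c>0$.

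A vanishing essential coefficient gives entire curves as in Lemma \ref{curves}(ii). For $r>0$ the map $w\mapsto r/w$ reverses the signs of the coefficients. If an essential coefficient is negative, $\varphi$ is bounded above on an affine line in the corresponding factor. A small constant section over this line is an entire curve in $E_0$.

(ii) The shells shrink as $r$ grows, so a threshold $r_0\in[0,1]$ exists. There is an entire curve $f$ in $X$ such that $f^*\omega$ comes from a form with integral zero on a sphere or a torus. Indeed, take $f=(\zeta^{|\beta|},\zeta^{|\alpha|})$ in a product of two projective lines, or $f=(c\zeta,\wp(\zeta))$ in $\CC\times\CP^1$ with suitable $c$. Then $f^*\omega$ has a bounded potential, and $f$ lifts to a curve on which $\ln\|w\|$ is bounded. Hence $r_0>0$.

By Brody's argument and a passage to the limit, $r_0=1$ if and only if the unit circle bundle contains an entire curve. This means that $f^*\omega=0$ for some entire curve $f$ in $X$. Such a curve gives a local holomorphic isometric immersion of $(X^1_\delta,-\frac\beta\alpha\omega_\delta)$ into $X^{n-2}_\varepsilon$. By Calabi's theorem \cite{Ca}, such an immersion exists only in the stated case. In that case the graph of a Veronese map provides $f$.

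(iii) Necessity follows from the slices $z=0$ and $w=\mathrm{const}$. For sufficiency write $(x,y):=\Re w$. Suppose first that $\Omega$ misses the $x$-axis. Then $w_2$ maps $M_\Omega$ to a half-plane. The horizontal sections of $\Omega$ are intervals permuted by the flow, so they are bounded below locally uniformly in $y$. Preimages of small discs thus embed in $B^{n-1}\times\Delta$.

Otherwise $\Omega$ meets the $x$-axis in its positive half. Let $a$ be the second eigenvalue of $A$. If $a>0$, then $\Omega=\{x>\psi(y)\}$ with $\psi$ continuous, and $w$ maps $M_\Omega$ to the tube with $z$ locally bounded. If $a<0$, we may assume that $A$ is diagonal. The flow acts properly on $\Omega$, so $\Omega$ misses the $y$-axis. Hence $\Omega=\{x>0,\ c_1x^a<y<c_2x^a\}$ with at least one $c_j$ finite. Now project $M_\Omega$ to the ball $\{\Re w_1>|z|^2\}$. In all three cases Eastwood's theorem applies.

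(iv) The tubes (\ref{tubes}) lie in tubes over convex domains without lines. The double cover of $W_1$ is a bounded subset of $SL_2(\CC)$. The domains $W_3$ and (\ref{branched}) are bounded by (\ref{bounded}). The domain $W_4$ embeds in $\{g\in SL_2(\CC):g+g^*>0\}$, which is a submanifold of $T_4$.

Suppose that $W_2(r,R)$ is not hyperbolic, with $R<1$. Apply Brody's argument in $SL_2(\CC)$ with the $\Gamma_2$-invariant metric $\|dg\,g^{-1}\|$. By Liouville's theorem the resulting curve is $g(\zeta)=e^{\zeta B}g_0$ with $B\ne0$. The Hermitian matrix
$$
Q(\zeta):=g(\zeta)\diag(1,-1)g(\zeta)^*=e^{\zeta B}Q(0)e^{\bar\zeta B^*}
$$
has determinant $-1$ and trace $|t|^{-1}-|t|$. The trace is positive and bounded, so $Q$ is bounded. If $B$ is nilpotent, this gives $BQ(0)=0$, which is impossible. So $B$ has eigenvalues $\pm\lambda\ne0$. In an eigenbasis of $B$, boundedness forces the diagonal entries of $Q$ to vanish. Then $Q(i\pi/(2\lambda))=-Q(0)$, which contradicts the positivity of the trace.\qed

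\end{document}
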